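# Maximal oscillation of empirical measures for generic random walks in a perfect linear group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simple random walk on $\mathbb P^5$ generated by two matrices from the perfect group $SL_2(\mathbb R)\ltimes(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$. For strongly irreducible groups, the empirical measures of such walks are known to converge. We give an explicit open set of pairs in which the opposite extreme is Baire generic. From every starting point outside a fixed subspace, the set $\mathcal L$ of limit points of the empirical measures is almost surely the entire infinite-dimensional simplex of stationary measures. Averaging does not restore convergence: for any summation method, the averaged laws of a generic walk accumulate on every ergodic stationary measure. On the other hand, each of these ergodic measures is physical for a dense set of pairs.

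## 1. Introduction

In this article we ask how badly time averages can behave for a typical member of a finite-dimensional family of dynamical systems. A system is *non-statistical* if its empirical measures diverge for almost every initial condition. For such a system one wants to find the almost sure set $\mathcal L$ of limit points. One also wants to know whether there is a *natural measure*, that is, a limit of the Cesàro averages of the pushforwards of an absolutely continuous probability.

Both questions have precise answers for intermittent maps with finitely many equally sticky neutral fixed points and return time tails of order $n^{-\alpha}$. For $\alpha<1$, the set $\mathcal L$ is the simplex spanned by the neutral points [ATZ05, CMT]. For $\alpha=1$, Coates and Schindler [CS] showed that it is a star inside this simplex. In both cases $\mathcal L$ is finite-dimensional, and under mild hypotheses a natural measure exists [CMT].

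Wilder behaviour is known for special maps. Hofbauer and Keller [HK90, HK95] constructed quadratic maps with *maximal oscillation*, for which every invariant measure is a limit point. Talebi [Ta22] showed that this is generic in the maximal bifurcation locus of rational maps. Maps whose pushforwards diverge appear in [Zw02, Ke04].

Random matrix products are usually found at the other end of the spectrum. For a strongly irreducible group, Benoist and Quint [BQ14], extending work of Furstenberg [Fu63], proved that the empirical measures on projective space converge almost surely from every starting point. Without irreducibility, the stationary measures were classified by Aoun and Sert [AS1, AS2]; see also [BB]. This classification does not say which of them a given trajectory sees. The familiar sources of oscillation come from abelian or compact quotients, which produce arcsine laws and log-periodic limits (see e.g. [BDG10]).

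We show that maximal oscillation and the failure of every averaging procedure are generic in an open set of symmetric random walks on a group with no such quotients.

### 1.1. The random walks

Let $G\subset SL_6(\mathbb R)$ be the group of block matrices
$$
g=\begin{pmatrix}\bar g&0&0\\ g^{(1)}&\bar g&0\\ g^{(2)}&0&\bar g\end{pmatrix},
\qquad \bar g\in SL_2(\mathbb R),\quad \operatorname{tr}(\bar g^{-1}g^{(i)})=0 .
$$
An element of $G$ is a point of $SL_2(\mathbb R)$ together with two tangent vectors, and multiplication is the product rule. Thus $G\cong SL_2(\mathbb R)\ltimes(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ is connected, perfect and generated by unipotent elements. Our parameter space is the open set
$$
\Omega=\{(a,b)\in G^2:\ |\operatorname{tr}\bar a|>17/4,\ \ 0<|\operatorname{tr}\bar b|<2\}.
$$

Given $(a,b)\in\Omega$, let $s_1,s_2,\dots$ be independent and uniformly distributed on the four letters $a^{\pm1},b^{\pm1}$, and put $g_n=s_n\cdots s_1$. For $x\in X=\mathbb P(\mathbb R^6)$, let $\lambda_n(x)$ be the law of $g_nx$, and set
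$$
e_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{g_jx},\qquad \mathcal L(x)=\{\text{limit points of }e_n(x)\}.
$$

Write vectors as $v=(\bar v,v^{(1)},v^{(2)})$. For $u,z\in\mathbb R^2$ put $u\otimes z=(z_1u,z_2u)$, and use the same notation when $u$ is a matrix. The invariant subspace $X_0=\{\bar v=0\}$ has codimension two. It contains the disjoint invariant circles
$$
C_\xi=\{[0,u\otimes z]:u\neq0\},\qquad \xi=[z]\in\mathbb P^1 .
$$
Each $C_\xi$ carries a unique stationary measure $\nu_\xi$. Set
$$
\mathcal S=\mathcal M_1(\mathbb P^1),\qquad \pi:\mathcal S\to\mathcal M_1(X),\quad \pi(\rho)=\int\nu_\xi\,d\rho(\xi).
$$

### 1.2. Main results

**Theorem 1.1.** *For a residual set of pairs in $\Omega$, the set of all stationary measures on $X$ is $\pi\mathcal S$, and*
$$
\mathcal L(x)\overset{as}{=}\pi\mathcal S\qquad\text{for every }x\in X\setminus X_0 .
$$

A *summation method* is an array $p_{N,n}\ge0$ such that $\sum_np_{N,n}=1$ for each $N$, and $p_{N,n}\to0$ as $N\to\infty$ for each $n$. Examples are ordinary convergence, Cesàro means, and logarithmic means of any order. Write $\lambda^p_N(x)=\sum_np_{N,n}\lambda_n(x)$.

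**Theorem 1.2.** *Let $p$ be a summation method. For a residual set of pairs in $\Omega$ and every $\xi\in\mathbb P^1$, there is a sequence $N_l\to\infty$ such that $\lambda^p_{N_l}(x)\to\nu_\xi$, locally uniformly in $x\in X\setminus X_0$.*

**Theorem 1.3.** *Let $\xi\in\mathbb P^1$. For a dense set of pairs in $\Omega$, we have $\mathcal L(x)\overset{as}{=}\{\nu_\xi\}$ for every $x\in X\setminus X_0$.*

In deterministic terms, let $s(t)$ take the values $a,a^{-1},b,b^{-1}$ on the four quarters of $[0,1)$, and put $f(t,x)=(4t\bmod1,\ s(t)x)$.

**Corollary 1.4.** *For a residual set of pairs in $\Omega$, the map $f$ is non-statistical with respect to volume and has no natural measure.*

**Remark 1.5.**

- The generic pair generates a Zariski dense subgroup of $G$ (Remark 5.4). So the convergence theorem of [BQ14] has no analogue for perfect groups, even for symmetric, finitely supported walks.
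- Genericity is meant in the sense of Baire and inside $G^2$. We make no claim about Lebesgue typical pairs. We also do not determine which non-ergodic measures are limit points in Theorem 1.2.
- The passage from a dense set of special parameters to generic oscillation follows the scheme of [HK90, Ta22]. The idea that cancellation in a long product creates a large derivative goes back to Halperin's argument for the irregularity of the density of states; see [ST85, BD23].

### 1.3. An outline of the paper

Section 2 states two results which connect the behaviour of a walk with the relations between $\bar a$ and $\bar b$. Section 3 collects estimates for products in $SL_2(\mathbb R)$. The two results are proved in Section 4, and the statements above are deduced in Section 5.

**Notation.** We write $A\ll B$ for $A=O(B)$. Implied constants may depend on the pair and on previously fixed words. Matrix norms are operator norms. On projective spaces, $\operatorname{dist}$ is the sine of the angle, and $d_W$ is the associated Wasserstein distance. Words are read from right to left and are not reduced. We put $g_{k,n}=s_n\cdots s_{k+1}$.

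## 2. Assumptions and statement of the abstract results

Let $(a,b)\in\Omega$ generate the group $\Gamma$, and let $\Lambda$ be the spectral radius of $\bar a$. The trace condition on $\bar a$ says exactly that
$$
\Lambda>4. \tag{2.1}
$$
Let $U=\{g\in G:\bar g=I\}$. We write its elements as $1+Y$, where $Y=(g^{(1)},g^{(2)})\in\mathfrak{sl}_2\otimes\mathbb R^2$, and identify $U$ with this vector space. Call a word a *relation* if its value lies in $U$. Let $\Xi$ be the smallest subspace of $\mathbb R^2$ such that
$$
\Gamma\cap U\subset\mathfrak{sl}_2\otimes\Xi .
$$

**Theorem A.** *Suppose that $(a,b)\in\Omega$ and $\Xi=\mathbb R^2$. Then $\pi\mathcal S$ is the set of all stationary measures, and $\mathcal L(x)\overset{as}{=}\pi\mathcal S$ for every $x\notin X_0$.*

The second result concerns continuous families $(a_t,b_t)\in\Omega$, with $t$ in an open interval, which satisfy the following assumptions.

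- **B1. The first derivative is tangent to the family.** The curve $t\mapsto(\bar a_t,\bar b_t)$ is real-analytic, and its derivative is $(a_t^{(1)},b_t^{(1)})$.
- **B2. The second derivative breaks a relation.** For every $t$ we have $\Xi_t\not\subset\mathbb R\times\{0\}$.

**Theorem B.** *Assume B1 and B2. Let $\xi=[0:1]$, and let $p$ be a summation method. For Lebesgue almost every $t$, the walk generated by $(a_t,b_t)$ has the following properties:*

1. *$e_n(x)\to\nu_\xi$ almost surely, for every $x\notin X_0$;*
2. *along a subsequence, $\lambda_N^p(x)\to\nu_\xi$ locally uniformly in $x\notin X_0$.*

**Remark 2.1.** A relation conjugated by $a^m$ occurs with probability about $4^{-2m}$ and causes a jump of size about $\Lambda^{2m}$. So (2.1) plays the role of the condition $\alpha<1$ for intermittent maps. In contrast, the derivative in B1 typically grows no faster than in the borderline case $\alpha=1$, up to a factor $n^\varepsilon$ (Lemma 4.4).

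## 3. Products in $SL_2(\mathbb R)$ and relations

Fix $(a,b)\in\Omega$. The group generated by $\bar a,\bar b$ is unbounded, and every line in $\mathbb R^2$ has an infinite orbit. Indeed, a finite orbit would consist of eigenlines of $\bar a$. Since $\bar b$ has no eigenline, it would exchange the two, forcing $\operatorname{tr}\bar b=0$.

Furstenberg's theory ([Fu63], [BL85, Part A, Chapters II and III]) therefore gives:

- **(F1)** There is a unique stationary measure $\nu$ on $\mathbb P^1$. It has no atoms, and the law of $[\bar g_nu]$ converges to $\nu$ uniformly in $u\ne0$.
- **(F2)** The sequence $\frac1n\mathbb E\log|\bar g_nu|$ converges to a positive constant, uniformly in $|u|=1$.

Expanding the square of a time average and applying (F1) gives
$$
\frac1n\sum_{j=1}^n\delta_{[\bar g_ju]}\to\nu\quad\text{in probability, uniformly in }u\neq0. \tag{3.1}
$$
We also use Breiman's theorem [Br60]: for every $x$, almost surely every element of $\mathcal L(x)$ is stationary.

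**Lemma 3.1.** *There is $\kappa\in(0,1)$ such that $\mathbb E\big(\|\bar g_n\|/|\bar g_nu|\big)^\kappa\ll1$, uniformly in $n$ and in $|u|=1$.*

*Proof.* By (F2) there is $n_0$ with $\mathbb E\log|\bar g_{n_0}u|\ge1$ for all unit vectors $u$. These logarithms are uniformly bounded, so $\mathbb E|\bar g_{n_0}u|^{-2\kappa}\le1-\kappa$ for small $\kappa$. Iterating,
$$
\sum_{n\ge0}\mathbb E|\bar g_nu|^{-2\kappa}\ll1. \tag{3.2}
$$
Take a unit vector $u'\perp u$, and write $\bar g_nu'=t_n\bar g_nu+y_n$ with $y_n\perp\bar g_nu$. Since the determinant is one, $|y_n|=|\bar g_nu|^{-1}$. Also $t_0=0$ and
$$
|t_{n+1}-t_n|\le|\bar s_{n+1}y_n|/|\bar g_{n+1}u|\ll|\bar g_nu|^{-2}.
$$
Hence $\|\bar g_n\|/|\bar g_nu|\ll\sum_{k=0}^n|\bar g_ku|^{-2}$. Raise this to the power $\kappa$ and use (3.2). ∎

**Lemma 3.2.** *Suppose that $\pi\mathcal S\subset\mathcal L(x)$ almost surely for every $x\notin X_0$. Then the conclusions of Theorem A hold.*

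*Proof.* An ergodic stationary measure carried by $X\setminus X_0$ would, by Birkhoff's theorem, give points there with convergent empirical measures. So every stationary measure is carried by $X_0$.

On $X_0$, the function $|\det(v^{(1)},v^{(2)})|/|v|^2$ tends to zero almost surely along each trajectory, by (3.2). Every stationary measure is therefore carried by its zero set $\bigcup_\xi C_\xi\cong\mathbb P^1\times\mathbb P^1$. The action on the second factor is trivial, so by (F1) the stationary measures are exactly the elements of $\pi\mathcal S$. Breiman's theorem gives $\mathcal L(x)\subset\pi\mathcal S$. ∎

### 3.1. The weight of a word

For a word $\omega=s_N\cdots s_1$ and $1\le k\le N$, define
$$
M_k(\omega)=\frac{\|\bar s_N\cdots\bar s_{k+1}\|\,\|\bar s_k\cdots\bar s_1\|}{\|\bar\omega\|}\ge1,\qquad S(\omega)=\sum_{k=1}^NM_k(\omega)\ge N.
$$
We call $M_k$ the *weight of the cut* after the $k$-th letter. The product rule gives
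$$
\|\omega^{(i)}\|\ll S(\omega)\|\bar\omega\|,\qquad i=1,2. \tag{3.3}
$$

**Lemma 3.3.** *Uniformly in $1\le j\le N$, we have $\mathbb E\big(S(s_j\cdots s_1)/S(s_N\cdots s_1)\big)^\kappa\ll1$.*

*Proof.* Condition on $s_1,\dots,s_j$. For $k\le j$, let $u_k$ be the unit vector along the image under $\bar g_{k,j}$ of a most expanded vector. Put $Q_k=\|\bar g_{j,N}\|/|\bar g_{j,N}u_k|$. Then
$$
\|\bar g_{k,N}\|\ge\|\bar g_{j,N}\|\|\bar g_{k,j}\|/Q_k,\qquad \|\bar g_N\|\le\|\bar g_{j,N}\|\|\bar g_j\|.
$$
Thus $M_k(s_N\cdots s_1)\ge M_k(s_j\cdots s_1)/Q_k$. With $\theta_k=M_k(s_j\cdots s_1)/S(s_j\cdots s_1)$, convexity gives
$$
\Big(\frac{S(s_j\cdots s_1)}{S(s_N\cdots s_1)}\Big)^\kappa\le\Big(\sum_{k\le j}\frac{\theta_k}{Q_k}\Big)^{-\kappa}\le\sum_{k\le j}\theta_kQ_k^\kappa .
$$
Now apply Lemma 3.1. ∎

### 3.2. Spikes

Let $u_\pm$ be eigenvectors of $\bar a$ with eigenvalues of modulus $\Lambda^{\pm1}$. Define $E\in\mathfrak{sl}_2$ by $Eu_+=0$ and $Eu_-=u_+$. Then $\bar aE\bar a^{-1}=\Lambda^2E$. Taking the coefficient of $E$ in the basis $(u_+,u_-)$ defines a linear map $\zeta:U\to\mathbb R^2$ such that
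$$
\bar a^mY\bar a^{-m}=\Lambda^{2m}E\otimes\zeta(Y)+O(1)\qquad(m\ge0).
$$
For a word $h$ put $E_h=\bar hE\bar h^{-1}$. If $w$ is a relation, then so is the *spike* $ha^mwa^{-m}h^{-1}$, and its value is
$$
1+\Lambda^{2m}E_h\otimes\zeta(w)+O(1). \tag{3.4}
$$

Inserting relations into a word does not affect the $SL_2$ part of the product, and their effects on the other coordinates add up. Precisely, suppose that relations with values $1+Y_i$ are inserted after the letters $s_{k_i}$. Then the image of $v$ just after the letter $s_j$ becomes
$$
g_jv+\sum_{k_i<j}\big(0,\ \bar g_{k_i,j}\,Y_i\,\bar g_{k_i}\bar v\big). \tag{3.5}
$$

**Lemma 3.4.**

1. *The subgroup $\zeta(\Gamma\cap U)$ spans $\Xi$.*
2. *There are $c_0>0$ and an ordered set $H$ of three words with the following property. For all $2\times2$ matrices $A,B$, some $h\in H$ satisfies $\|BE_hA\|\ge c_0\|B\|\|A\|$. In particular, for each vector $u$, some $h\in H$ satisfies $|E_hu|\ge c_0|u|$.*

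*Proof.* (1) Clearly $\zeta(\Gamma\cap U)\subset\Xi$. Suppose that a functional $\phi$ on $\mathbb R^2$ vanishes on $\zeta(\Gamma\cap U)$. Let $Y\in\Gamma\cap U$ and put $W=(\mathrm{id}\otimes\phi)Y\in\mathfrak{sl}_2$. For each $h\in\Gamma$, the coefficient of $E$ in $\bar h^{-1}W\bar h$ vanishes, so $\bar hu_-$ is an eigenvector of $W$. A traceless matrix with infinitely many eigenlines is zero. Hence $\phi$ vanishes on $\Xi$.

(2) Choose $H$ so that the three lines $\mathbb R\bar hu_+$ are distinct. The matrix $E_h$ has this line as both kernel and image. For non-zero $A,B$, the product $BE_hA$ therefore vanishes only if this line equals $\ker B$ or $\operatorname{im}A$. That excludes at most two words. Compactness gives $c_0$. ∎

## 4. Proofs of Theorems A and B

### 4.1. Inserting spikes

Assume that $\Xi=\mathbb R^2$. We shall modify a random word so that its empirical measure is close to a prescribed element of $\pi\mathcal S$. We then show that the modified word has bounded density with respect to the original one.

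Let $\mathcal O\subset\mathcal M_1(X)$ be an open set which meets $\pi\mathcal S$. By Lemma 3.4, the group $\zeta(\Gamma\cap U)$ contains a lattice, so its directions are dense in $\mathbb P^1$. We can therefore choose relations $w_1,\dots,w_r$ with $z_i=\zeta(w_i)\ne0$, and $\varepsilon\in(0,1)$, such that $\mathcal O$ contains the closed ball of radius $4\varepsilon$ about
$$
\nu_*=\frac1r\sum_{i=1}^r\nu_{[z_i]} .
$$
Fix an integer $L>2/\varepsilon$ and put $R=rL$. Implied constants in this subsection may depend on these choices.

Cut the first $RN$ letters into blocks $\omega_1,\dots,\omega_R$ of length $N$, and collect the blocks into $r$ consecutive groups of $L$. Let $\omega_i^*$ be the second block of group $i$, and put $S_i=S(\omega_i^*)$. Let $J_i$ be the set of times in the last $L-2$ blocks of group $i$.

Let $T>\max(1,\|E\|/c_0)$ be a parameter. Independently for each $i$, modify $\omega_i^*$ as follows.

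1. Choose a cut $k_i$ at random, giving $k$ the probability $M_k(\omega_i^*)/S_i$. Denote its weight by $M_{k_i}$, and let $\bar\omega_i^*=B_iA_i$ be the corresponding factorisation.
2. Let $h_i$ be the first word in $H$ with $\|B_iE_{h_i}A_i\|\ge c_0\|B_i\|\|A_i\|$.
3. Let $m_i\ge1$ be the integer determined by
$$
T^iS_i\le\Lambda^{2m_i}M_{k_i}<\Lambda^2T^iS_i. \tag{4.1}
$$
4. Insert the spike $h_ia^{m_i}w_ia^{-m_i}h_i^{-1}$ at the cut.

Let $s'$ be the resulting infinite sequence of letters, and let $e_n'(x)$ be its empirical measures.

**Lemma 4.1.** *There is $C_T<\infty$, independent of $N$, such that $\mathbb P(s'\in\mathcal A)\le C_T\,\mathbb P(s\in\mathcal A)$ for every measurable set $\mathcal A$ of sequences.*

*Proof.* Fix $i$, $m$ and $h$. Let $\sigma=ha^mw_ia^{-m}h^{-1}$, which has length $\ell=2m+O(1)$, and fix a word $\omega'$ of length $N+\ell$. Call $k$ *admissible* if the procedure can produce $\omega'$ with $(k_i,m_i,h_i)=(k,m,h)$. The original block is then the word $\omega^{[k]}$ obtained by deleting that occurrence of $\sigma$.

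We claim that any two admissible positions differ by less than $\ell$. Otherwise, two admissible positions $k,k'$ give disjoint occurrences of $\sigma$ in $\omega'$. Put $M=M_k(\omega^{[k]})$ and $M'=M_{k'}(\omega^{[k']})$, and assume without loss of generality that $M'\ge M$.

Let $A'$ and $B'$ be the $SL_2$ products before and after the occurrence at $k'$. Since $\bar\sigma=I$, they are unchanged when the other occurrence is deleted. The word $\omega^{[k]}$ still contains the occurrence at $k'$. The cut following its factor $a^{-m}h^{-1}$ has weight
$$
\frac{\|B'\bar h\bar a^m\|\,\|\bar a^{-m}\bar h^{-1}A'\|}{\|B'A'\|}
\ge\frac{\Lambda^{2m}\|B'E_hA'\|}{\|E\|\,\|B'A'\|}
\ge\frac{c_0}{\|E\|}\Lambda^{2m}M',
$$
where the last step uses the admissibility of $k'$. By (4.1) at the position $k$, this weight is at least $c_0\|E\|^{-1}T\,S(\omega^{[k]})>S(\omega^{[k]})$. That is impossible, and the claim follows.

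So there are at most $\ell$ admissible positions. By (4.1), each is chosen with conditional probability at most $\Lambda^{2-2m}T^r$. Therefore
$$
\mathbb P(m_i=m,\ h_i=h,\ \text{the new block is }\omega')\le c_i(m,h)\,4^{-(N+\ell)},
$$
where $c_i(m,h)=\ell\,4^{\ell}\Lambda^{2-2m}T^r$. By (2.1), the sum $\sum_{m,h}c_i(m,h)$ is finite.

The new blocks are independent of each other and of all remaining letters. Hence, restricted to any given values of $(m_i,h_i)_{i\le r}$, the law of $s'$ is at most $\prod_ic_i(m_i,h_i)$ times the law of $s$. Summing over these values proves the lemma. ∎

**Lemma 4.2.** *One can choose $T$, independently of $x$, so that for every $x\notin X_0$ and all sufficiently large $N$,*
$$
\mathbb P\big(e'_{RN}(x)\in\mathcal O\big)\ge\frac1{2\,R!}.
$$

*Proof.* Let $\mathcal E$ be the event that $S_i\ge S(\omega_l)$ whenever $l\le iL$, for every $i$. The variables $S(\omega_l)$ are independent and identically distributed, and one of their $R!$ non-strict orderings implies $\mathcal E$. Hence $\mathbb P(\mathcal E)\ge1/R!$.

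Write $x=[v]$ with $|\bar v|=1$, and assume that $N\ge|v|$. Unless stated otherwise, the constants below do not depend on $x$, $N$ or $T$.

*Step 1: the latest spike and the error term.* Fix $j\in J_i$. Cut $s_j\cdots s_1$ into complete blocks followed by a non-empty initial segment of a block. Let $\Pi_j$ be the product of the norms of the $SL_2$ parts of these pieces. Let $Z_j$ be the value of $S$ on the last piece, divided by its value on the block containing that piece. By (3.3) and $|v|\le N\le S_i$,
$$
|g_jv|\ll(1+Z_j)S_i\Pi_j\qquad\text{on }\mathcal E.
$$

Let $v_j'$ be the image of $v$ under the modified word, just after the original letter $s_j$. We estimate the terms in (3.5) using (3.4). On $\mathcal E$, a spike with index $l<i$ contributes
$$
O(\Lambda^{2m_l}M_{k_l}\Pi_j)=O(T^{i-1}S_i\Pi_j).
$$
The $O(1)$ part of the $i$-th spike contributes $O(S_i\Pi_j)$. Thus, on $\mathcal E$,
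$$
v_j'=(0,y_j\otimes z_i)+O\big((1+Z_j)T^{i-1}S_i\Pi_j\big). \tag{4.2}
$$
Here $y_j$ is obtained by applying to $\bar v$ the $SL_2$ parts of the successive pieces, with $\bar\omega_i^*$ replaced by the rank one matrix
$$
F_i=\Lambda^{2m_i}B_iE_{h_i}A_i .
$$
The choice of $h_i$ and (4.1) give $\|F_i\|\ge c_0T^iS_i\|\bar\omega_i^*\|$.

*Step 2: a lower bound for $y_j$.* When a factor $P$ is applied to a vector $u$, call $\|P\||u|/|Pu|$ the *loss*. There are at most $R$ factors in $y_j$, and each is independent of the vector to which it is applied.

For an unmodified piece, the loss is bounded in probability by Lemma 3.1. For $F_i$, it equals $1/\operatorname{dist}([u],\ker F_i)$. At that point $u$ has undergone at least $N$ random steps. By (F1), this loss is also bounded in probability as $N\to\infty$.

Put $Z_j'=T^iS_i\Pi_j/|y_j|\in(0,\infty]$. It is at most $c_0^{-1}$ times the product of the losses. Using also Lemma 3.3, for every $\delta>0$ we find $K$ and $N_0$ such that
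$$
\mathbb P\big((1+Z_j)Z_j'>K\big)\le\delta\qquad\text{for all }N\ge N_0\text{ and all }j,x,T. \tag{4.3}
$$

*Step 3: the empirical measure.* By (4.2), there is a constant $C$ such that, on $\mathcal E$ and when $y_j\neq0$,
$$
\operatorname{dist}\big([v_j'],[0,y_j\otimes z_i]\big)\le C(1+Z_j)Z_j'/T.
$$
Call $j$ *bad* if the right side exceeds $\varepsilon$. By (4.3), we can fix $T$ so that each $j$ is bad with probability at most $\varepsilon/(4\,R!)$ for large $N$. By Markov's inequality, there are at most $\varepsilon RN$ bad times, outside an event of probability $1/(4\,R!)$.

During $J_i$, the vector $y_j$ follows the $SL_2$ walk from an independent starting vector. This starting vector is non-zero with probability tending to one. By (3.1), the empirical measure of $[0,y_j\otimes z_i]$ over $J_i$ tends to $\nu_{[z_i]}$ in probability.

Finally, (4.1) gives $\mathbb P(m_i\ge\sqrt N)\le N\Lambda^{2-2\sqrt N}T^r\to0$. So, with probability tending to one, only $O(\sqrt N)$ letters are inserted. In that case $e'_{RN}(x)$ differs from $\frac1{RN}\sum_{j=1}^{RN}\delta_{[v_j']}$ by $o(1)$.

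The times outside $\bigcup_iJ_i$ have proportion $2/L<\varepsilon$. Altogether, $d_W(e'_{RN}(x),\nu_*)\le4\varepsilon$ with probability at least $\frac{3}{4\,R!}-o(1)$. ∎

### 4.2. Proof of Theorem A

By Lemmas 4.1 and 4.2, there is $c>0$ such that $\liminf_N\mathbb P(e_{RN}(x)\in\mathcal O)\ge c$ for every $x\notin X_0$. Hence
$$
\varphi(x):=\mathbb P\big(\mathcal L(x)\cap\overline{\mathcal O}\ne\emptyset\big)\ge c\qquad\text{for all }x\notin X_0.
$$
The limit set does not depend on an initial segment of the trajectory. So the conditional probability of this event given $s_1,\dots,s_n$ is $\varphi(g_nx)\ge c$. Lévy's zero–one law now gives $\varphi(x)=1$.

Let $\mathcal O$ range over the members of a countable base which meet $\pi\mathcal S$. Since $\mathcal L(x)$ is closed, we obtain $\pi\mathcal S\subset\mathcal L(x)$ almost surely. Lemma 3.2 completes the proof. ∎

### 4.3. Two growth estimates

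Put $\gamma=\log\Lambda/\log4>1$. We use the Littlewood–Offord inequality of Erdős [Er45]: if $y_1,\dots,y_k$ are real numbers with $|y_i|>\rho$, then a sum $\sum\pm y_i$ with independent fair signs lies in any given interval of length $2\rho$ with probability $O(k^{-1/2})$.

**Lemma 4.3.** *Suppose that $\Xi\not\subset\mathbb R\times\{0\}$ and $0<\beta'<\gamma$. There is $\delta>0$ such that, uniformly over $v$ with $|\bar v|=1$,*
$$
\mathbb P\big(|(g_nv)^{(2)}|\le n^{\beta'}\|\bar g_n\|\big)\ll n^{-\delta}.
$$

*Proof.* By Lemma 3.4, there is a relation $w$ such that the second coordinate of $\zeta(w)$ is non-zero. Choose $\eta>0$ with $\gamma'=\beta'+3\eta<\gamma$, and let $m$ be the least integer with $\Lambda^{2m}\ge n^{\gamma'}$. Consider the spikes
$$
\sigma_h^\pm=ha^mw^{\pm1}a^{-m}h^{-1},\qquad h\in H .
$$
Pad them with pairs $aa^{-1}$ to a common length $\ell=2m+O(1)$. Then $4^\ell\ll n^{\gamma'/\gamma}$.

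Divide the first $\ell\lfloor n/\ell\rfloor$ letters into slots of length $\ell$. For the slot following time $k$, write $A=\bar g_k$ and $B=\bar g_{k+\ell,n}$. Let $h\in H$ be the first word with $|E_hA\bar v|\ge c_0|A\bar v|$, and *mark* the slot if it spells $\sigma_h^+$ or $\sigma_h^-$.

Given the past, a slot is marked with probability $2\cdot4^{-\ell}$. So the number of marked slots is binomial, with mean
$$
\mu_n\gg n^{1-\gamma'/\gamma}/\log n .
$$

Call a marked slot *good* if
$$
|A\bar v|\ge n^{-\eta}\|A\|\qquad\text{and}\qquad|B\bar hu_+|\ge n^{-\eta}\|B\|\,|\bar hu_+| .
$$
Given that the slot is marked, $A$ and $B$ keep their laws, and $B$ is independent of $h$. By Lemma 3.1, a marked slot fails to be good with probability $O(n^{-\eta\kappa})$. The inequalities of Chebyshev and Markov show that there are at least $\mu_n/4$ good slots, outside an event of probability $O(\mu_n^{-1}+n^{-\eta\kappa})$.

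Changing the sign in a marked slot preserves all $SL_2$ products between slot boundaries. It therefore preserves the marked slots, the good slots and $\bar g_n$. Condition on everything except these signs, which are then independent and fair. By (3.5),
$$
(g_nv)^{(2)}=y_0+\sum_{\text{marked slots}}\pm y,\qquad y=BY^{(2)}A\bar v,
$$
where $y_0$ is fixed and $1+Y$ is the value of $\sigma_h^+$.

For a good slot, (3.4) and $\bar g_n=BA$ give constants $c,C>0$ such that
$$
|y|\ge(c\,n^{\gamma'-2\eta}-C)\|B\|\|A\|\ge2n^{\beta'}\|\bar g_n\|
$$
when $n$ is large. So there is a coordinate of $\mathbb R^2$ in which at least $\mu_n/8$ of the vectors $y$ exceed $n^{\beta'}\|\bar g_n\|$ in modulus. Erdős's inequality bounds the conditional probability in question by $O(\mu_n^{-1/2})$. ∎

For the upper bound we use Jensen's formula and Landau's lemma [Ti86, §3.9], in the following form. Let $\phi$ be holomorphic on $|z|\le4\rho$, with $\phi(0)\neq0$ and $|\phi|\le e^M|\phi(0)|$, where $M\ge1$. Then $\phi$ has $O(M)$ zeros $z_i$ in $|z|\le2\rho$, and
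$$
\frac{\phi'(z)}{\phi(z)}=\sum_i\frac1{z-z_i}+O(M/\rho)\qquad(|z|\le\rho).
$$
In particular, for $0<\vartheta<1$,
$$
\int_{-\rho}^{\rho}|\phi'/\phi|^\vartheta\,dt\le C_{\vartheta,\rho}\,M. \tag{4.4}
$$

**Lemma 4.4.** *Assume B1 and let $\beta>1$. For the pair $(a_t,b_t)$ put*
$$
\psi_n(t)=\mathbb P\big(\|g_n^{(1)}\|>n^\beta\|\bar g_n\|\big).
$$
*Every parameter has a neighbourhood $I$ such that $\int_I\psi_n\,dt\ll n^{-\delta}$ for some $\delta>0$.*

*Proof.* Take the parameter to be $0$, and extend $\bar a_t^{\pm1},\bar b_t^{\pm1}$ holomorphically to a disc $|t|\le4\rho$. For a fixed word of length $n$, the matrix $A(t)=\bar g_n$ has norm $e^{O(n)}$ on this disc. By B1, we have $g_n^{(1)}=A'(t)$ for real $t$.

Choose a Hilbert–Schmidt orthonormal basis of the real $2\times2$ matrices in which all four coordinates of $A(0)$ equal $\frac12\|A(0)\|_{HS}\ge\frac12$. The coordinates $\phi_1,\dots,\phi_4$ of $A$ then satisfy (4.4) with $M=O(n)$, uniformly in the word. Since $\|A'\|/\|A\|\ll\sum_i|\phi_i'/\phi_i|$, we get
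$$
\int_{-\rho}^\rho\mathbb E\big(\|g_n^{(1)}\|/\|\bar g_n\|\big)^\vartheta dt\ll n.
$$
Choose $\vartheta\in(1/\beta,1)$ and apply Markov's inequality. ∎

### 4.4. Proof of Theorem B

It suffices to work on a small interval $I$. Choose $I$ and $1<\beta<\beta'$ so that Lemma 4.4 applies and $\beta'<\gamma_t$ on $I$.

Let $x=[v]$ with $|\bar v|=1$. Outside the exceptional events of Lemmas 4.3 and 4.4,
$$
|\bar g_n\bar v|+|(g_nv)^{(1)}|\le(1+|v|+n^\beta)\|\bar g_n\|,\qquad|(g_nv)^{(2)}|>n^{\beta'}\|\bar g_n\| .
$$
So for each $t\in I$ there are $C_t,\delta_t>0$ such that
$$
\mathbb E\operatorname{dist}(g_nx,C_\xi)\le\psi_n(t)+C_t|v|\,n^{-\delta_t}. \tag{4.5}
$$

By Lemma 4.4, we have $\sum_n\psi_n(t)/n<\infty$ for almost every $t$. For such $t$ and every $x\notin X_0$, the series $\sum_n\operatorname{dist}(g_nx,C_\xi)/n$ converges almost surely. By Kronecker's lemma, every limit point of $e_n(x)$ is carried by $C_\xi$. It is also stationary, so it equals $\nu_\xi$. This proves (1).

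For (2), Lemma 4.4 shows that
$$
\sum_{j\ge1}2^{-j}\sum_{n>j}p_{N,n}\psi_{n-j}\longrightarrow0\quad\text{in }L^1(I)\text{ as }N\to\infty .
$$
Pass to a subsequence along which the convergence holds almost everywhere, and fix a parameter $t$ at which it holds.

Let $\phi:X\to\mathbb R$ be Lipschitz and let $\varepsilon>0$. By (F1), there is $j$ such that $|\mathbb E\phi(g_jy)-\nu_\xi(\phi)|\le\varepsilon$ for all $y\in C_\xi$. The function $y\mapsto\mathbb E\phi(g_jy)$ is Lipschitz on $X$, with some constant $C_j$. Hence, for $n>j$,
$$
|\mathbb E\phi(g_nx)-\nu_\xi(\phi)|\le\varepsilon+C_j\,\mathbb E\operatorname{dist}(g_{n-j}x,C_\xi).
$$
Average with the weights $p_{N,n}$ and apply (4.5). Since $|v|$ is bounded on compact subsets of $X\setminus X_0$, this proves (2). ∎

## 5. Proofs of Theorems 1.1–1.3

### 5.1. Relations from elliptic elements

For $g\in G$ put $\tau(g)=(\operatorname{tr}g^{(1)},\operatorname{tr}g^{(2)})\in\mathbb R^2$. Call $\bar g$ *elliptic* if $|\operatorname{tr}\bar g|<2$.

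**Lemma 5.1.** *If $\bar g$ is elliptic and $\bar g^q=I$, then $g^q=1+W_g\otimes\tau(g)$, where $W_g\in\mathfrak{sl}_2$ has positive determinant. Moreover, $\operatorname{tr}(W_g\bar h)\ne0$ for every elliptic $\bar h$.*

*Proof.* Write $\bar g=\cos\theta\,I+\sin\theta\,W$, where $W\in\mathfrak{sl}_2$, $W^2=-I$ and $\sin\theta\ne0$. Write $g^{(i)}=V_i\bar g$ with $V_i\in\mathfrak{sl}_2$. The matrix
$$
(g^q)^{(i)}=\sum_{l=0}^{q-1}\bar g^lV_i\bar g^{-l}
$$
is traceless and commutes with $\bar g$, so it is a multiple of $W$. Taking the trace against $W$ shows that it equals $-\frac q2\operatorname{tr}(V_iW)\,W$. As $\operatorname{tr}g^{(i)}=\sin\theta\operatorname{tr}(V_iW)$, the first claim holds with $W_g=-qW/(2\sin\theta)$.

The determinant is a quadratic form of signature $(1,2)$ on $\mathfrak{sl}_2$, with polar form $-\frac12\operatorname{tr}(VV')$. Two vectors on which it is positive cannot be orthogonal. Apply this to $W_g$ and the traceless part of $\bar h$. ∎

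Call a pair in $\Omega$ *doubly elliptic* if, for some word $c=b^la$, the matrices $\bar b,\bar c$ are elliptic of finite order and the vectors $\tau(b),\tau(c)$ are independent.

**Lemma 5.2.** *Doubly elliptic pairs are dense in $\Omega$, and they satisfy $\Xi=\mathbb R^2$.*

*Proof.* The second claim follows from Lemma 5.1. For the first, perturb $b$ so that $\bar b$ has infinite order. Its powers are then dense in a circle subgroup containing $\pm I$. On this circle, the function $k\mapsto\operatorname{tr}(k\bar a)$ changes sign. So $\bar c=\bar b^l\bar a$ is elliptic for some $l$.

The map $(a,b)\mapsto(c,b)$ is a diffeomorphism of $G^2$. We may therefore perturb $b$ and $c$ independently, making both rotation angles rational multiples of $\pi$ and making $\tau(b),\tau(c)$ independent. ∎

For example, take
$$
\bar a=\begin{pmatrix}2&1\\5&3\end{pmatrix},\qquad \bar b=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\0&0\end{pmatrix},
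$$
with $(a^{(1)},a^{(2)})=(0,\bar aV)$ and $(b^{(1)},b^{(2)})=(\bar bV,0)$. Then $\bar b$ has order $6$ and $\bar b\bar a$ has order $3$. Also $\tau(b)=(1,0)$, and $\tau(ba)$ has second coordinate $7$. So Theorem A gives maximal oscillation for this explicit pair in $SL_6(\mathbb Z)$.

**Lemma 5.3.** *Let $\xi\in\mathbb P^1$ and let $p$ be a summation method. The pairs which satisfy conclusions (1) and (2) of Theorem B, with this $\xi$, are dense in $\Omega$.*

*Proof.* Start with a doubly elliptic pair, and let $\bar b^q=\bar c^q=I$. For $i,j\in\mathbb Z$, the word $w=b^{qi}c^{qj}b$ satisfies $\bar w=\bar b$ and
$$
\tau(w)=\big(1+i\operatorname{tr}(W_b\bar b)\big)\tau(b)+j\operatorname{tr}(W_c\bar b)\,\tau(c).
$$
By Lemma 5.1, these vectors form a translate of a lattice. So we can make $\tau(w)$ non-zero, with direction as close to $\xi$ as we wish.

Rotating $(g^{(1)},g^{(2)})$ is an automorphism of $G$. It preserves $\Omega$, conjugates the actions on $X$, and rotates both $\tau$ and the labels of the circles $C_\xi$. After applying a small such rotation to the pair, we have $[\tau(w)]=\xi$. By the same symmetry, we may then assume that $\xi=[0:1]$.

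View the pair as a point of $SL_2(\mathbb R)^2$ with two tangent vectors $\mathbf v_1,\mathbf v_2$, and let $F=\operatorname{tr}\bar w$, as a function on $SL_2(\mathbb R)^2$. Since $\tau(w)=(dF(\mathbf v_1),dF(\mathbf v_2))$, we have $dF(\mathbf v_1)=0$ and $dF(\mathbf v_2)\ne0$. So the level set of $F$ is locally an analytic hypersurface, and $\mathbf v_1$ is tangent to it.

Choose an analytic curve $(\bar a_t,\bar b_t)$ in this hypersurface with initial velocity $\mathbf v_1$. Let $\mathbf v_1(t)$ be its velocity, and extend $\mathbf v_2$ continuously along it. This defines a family $(a_t,b_t)$ through our pair which satisfies B1.

The trace of $\bar w_t$ is constant, so $\bar w_t$ is elliptic and $\bar w_t^q=I$. For small $t$, the second coordinate of $\tau(w_t)$ is non-zero, so Lemma 5.1 gives B2. Theorem B now provides the required pairs, with $t$ arbitrarily small. ∎

**Remark 5.4.** For pairs in $\Omega$, the matrices $\bar a,\bar b$ generate a Zariski dense subgroup of $SL_2$. By the Levi–Malcev theorem, a proper algebraic subgroup of $G$ which maps onto $SL_2$ is conjugate into $SL_2\ltimes(\mathfrak{sl}_2\otimes\xi)$ for some line $\xi$. On such a subgroup, the class function $\tau$ takes its values in $\xi$. Hence $\Gamma$ is Zariski dense in $G$ whenever $\tau(a),\tau(b)$ are independent, which is an open and dense condition.

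### 5.2. Conclusion of the proofs

Theorem 1.3 is contained in Lemma 5.3. For the other two theorems, note that $\nu$ depends continuously on the pair, by uniqueness. So $\pi(\rho)$ is jointly continuous in $\rho$ and the pair. Let $K_l=\{[v]:|v|\le l|\bar v|\}$. These compact sets exhaust $X\setminus X_0$.

*Proof of Theorem 1.1.* For $\rho\in\mathcal S$ and $l\ge1$, let $\Omega(\rho,l)$ be the set of pairs such that
$$
\mathbb P\big(d_W(e_n(x),\pi(\rho))<1/l\text{ for some }n\ge l\big)>1-1/l\qquad\text{for all }x\in K_l .
$$
This probability is a supremum of finite positive combinations of indicator functions of open subsets of $\Omega\times X$. It is therefore lower semicontinuous. Since $K_l$ is compact, $\Omega(\rho,l)$ is open. It is dense by Lemma 5.2 and Theorem A.

Intersect these sets over all $l$ and over a countable dense set of measures $\rho$. Take a pair in the intersection and a point $x\notin X_0$. The displayed events decrease with $l$ and their probabilities tend to one, so all of them have probability one. Hence $\pi\mathcal S\subset\mathcal L(x)$ almost surely, and Lemma 3.2 applies. ∎

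*Proof of Theorem 1.2.* For fixed $N$, the measure $\lambda_N^p(x)$ is jointly continuous in $x$ and the pair. So the set of pairs for which
$$
\sup_{x\in K_l}d_W(\lambda_N^p(x),\nu_\xi)<1/l\qquad\text{for some }N\ge l
$$
is open. It is dense by Lemma 5.3. Intersect these sets over all $l$ and over a countable dense set of directions $\xi$. A diagonal argument gives the conclusion for every $\xi$. ∎

*Proof of Corollary 1.4.* Take a pair which satisfies Theorem 1.1, and Theorem 1.2 for Cesàro means. The empirical measures of $f$ project onto $e_n(x)$, and $X_0$ has zero volume. So $f$ is non-statistical.

Let $\lambda$ be the product of normalised Lebesgue measure on a $4$-adic interval of generation $k$ and an absolutely continuous probability on $X$. Then $f^k_*\lambda$ is the product of Lebesgue measure and an absolutely continuous probability on $X$. By Theorem 1.2, the $X$-marginal of $\frac1{N_l}\sum_{n<N_l}f^n_*\lambda$ tends to $\nu_\xi$.

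Convex combinations of such products are dense in total variation among absolutely continuous probabilities. The same limit therefore holds for every absolutely continuous $\lambda$. Since $\xi$ is arbitrary, the Cesàro averages never converge. ∎
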